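\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle #1\right|}
\newcommand{\pI}{\mathrm{I}}
\newcommand{\pII}{\mathrm{II}}

\title{A uniformly convergent expansion for general scalar products in the arbitrary six-vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the scalar product of two off-shell $M$-particle Bethe vectors of the asymmetric six-vertex model. We rewrite the known sum over $\binom{2M}{M}$ partitions as a single determinant plus a finite series of corrections. For real anisotropy and rapidities on or near a bounded real interval, we prove that the $n$-th correction is $O(e^{-cn^2})$, on an explicit scale and uniformly in $M$. The number of determinants needed for a given accuracy is therefore independent of $M$. For pairs of nearby off-shell states at low density, and near non-degenerate Bethe states of any density, this gives the scalar product to any fixed relative accuracy in $O(M^3)$ operations.
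\end{abstract}
\centerline{Keywords: Algebraic Bethe ansatz, off-shell scalar products, thermodynamic limit}

\tableofcontents

\section{Introduction}

In the quantum inverse scattering method \cite{TF,KBI} the states of an integrable model are created by the entries of a monodromy matrix ${\cal T}(\lambda)$. These entries obey the Yang-Baxter algebra
\begin{equation}
R_{12}(\lambda,\mu){\cal T}_1(\lambda){\cal T}_2(\mu)={\cal T}_2(\mu){\cal T}_1(\lambda)R_{12}(\lambda,\mu),
\label{RTT}
\end{equation}
whose $R$-matrix solves the Yang-Baxter equation
\begin{equation}
R_{12}(\lambda,\mu)R_{13}(\lambda,\gamma)R_{23}(\mu,\gamma)=R_{23}(\mu,\gamma)R_{13}(\lambda,\gamma)R_{12}(\lambda,\mu).
\label{YBE}
\end{equation}

Norms and correlation functions require the scalar products of such states. For the symmetric six-vertex model, Korepin \cite{K82} wrote the scalar product as a sum over $\binom{2M}{M}$ partitions of the rapidities. Each term contains two domain wall partition functions, which are determinants \cite{Iz}. Slavnov \cite{S89} showed that the sum collapses to one determinant if one set of rapidities solves the Bethe equations.

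Arbitrary Boltzmann weights were treated by Martins and Zuparic \cite{MZ} and by Ribeiro \cite{Rib}. The main result of \cite{Rib} expresses the general, or off-shell, scalar product as a sum over the same partitions and over two permutations.

Other off-shell representations are known. There are multiple contour integrals \cite{GGS,Gal}, whose dimension grows with $M$. There is also Korepin's determinant with dual quantum fields \cite{K87,KBI}, in which the sum is hidden in a vacuum average. Such averages were analysed as formal series in \cite{S99}. Recently their absolute convergence was proved for the emptiness probability of the Bose gas, at a fixed length of the empty interval \cite{HZ}. We are not aware of an expansion of the off-shell scalar product whose convergence is controlled uniformly in $M$.

In this paper we give such an expansion. It is an exact identity, and its leading term is one determinant. For real anisotropy and rapidities near a bounded real interval we show that accuracy $\varepsilon$, on an explicit scale, is reached with
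\[
\exp\Big(O\big(\sqrt{\log(1/\varepsilon)}\,\log\log(1/\varepsilon)\big)\Big)
\]
determinants. This number does not depend on $M$, on the length of the chain or on the rapidities, and no Bethe equations are assumed.

Three ideas are borrowed. Viewing the sum as a deformed determinant is the starting point of \cite{K87}. Contours that surround all rapidities were used in \cite{KKMST} to take the thermodynamic limit of on-shell determinants. Potential theory was used in \cite{Koz} to prove the convergence of a form factor series.

The paper is organized as follows. In section \ref{model} we define the model and parametrize its weights. In section \ref{SP} we derive the exact expansion. In section \ref{DW} we bound the domain wall partition functions that occur in it. In section \ref{EE} we obtain the expression with a bounded number of determinants, and in section \ref{FD} we apply it at finite density. Section \ref{concl} contains our conclusions.

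\section{The six-vertex model}\label{model}

We consider a solution of (\ref{YBE}) of the form
\begin{equation}
R(\lambda,\mu)=\begin{pmatrix} a_+&0&0&0\\ 0&b_+&c_+&0\\ 0&c_-&b_-&0\\ 0&0&0&a_-\end{pmatrix}.
\end{equation}
We assume that the six weights and the combination $a_+a_-+b_+b_--c_+c_-$ are non-zero for generic arguments. This leaves aside only degenerate and free-fermion weights. It is known \cite{Bax,Nap} that one can then write (see appendix A.1)
\begin{equation}
\begin{gathered}
a_\pm=\rho\Big(\frac{\alpha_\lambda}{\alpha_\mu}\Big)^{\pm1}s(u_\lambda-u_\mu+\eta),\qquad
b_\pm=\rho\,(\alpha_\lambda\alpha_\mu)^{\mp1}s(u_\lambda-u_\mu),\\
c_\pm=\rho\Big(\frac{\omega_\lambda}{\omega_\mu}\Big)^{\pm1}s(\eta).
\end{gathered}
\label{param}
\end{equation}
Here $\rho=\rho(\lambda,\mu)$, the quantities $\alpha_\lambda,\omega_\lambda,u_\lambda$ are functions of $\lambda$, and $s(u)$ is $\sinh u$, $\sin u$ or $u$. The anisotropy is $\Delta=s'(\eta)$.

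Let $R^0$ be the matrix (\ref{param}) with $\rho=\alpha=\omega=1$. Then $R_{12}=\rho\,PGR^0_{12}GP^{-1}$, with $G=\alpha_\lambda^{\sigma_2^z/2}\alpha_\mu^{-\sigma_1^z/2}$ and $P=\omega_\lambda^{\sigma_1^z/2}\omega_\mu^{\sigma_2^z/2}$. Therefore the monodromy matrix ${\cal T}(\lambda)=R_{{\cal A}L}(\lambda,\nu_L)\cdots R_{{\cal A}1}(\lambda,\nu_1)$ is
\begin{equation}
{\cal T}(\lambda)=\begin{pmatrix}A(\lambda)&B(\lambda)\\ C(\lambda)&D(\lambda)\end{pmatrix}
=\rho_\lambda\,\omega_\lambda^{\sigma^z_{\cal A}/2}\alpha_\lambda^{S^z}\,{\cal T}^0(u_\lambda)\,\alpha_\lambda^{S^z}\omega_\lambda^{-\sigma^z_{\cal A}/2},
\end{equation}
where $\rho_\lambda=\prod_k\rho(\lambda,\nu_k)$ and $S^z$ is the total spin. The matrix ${\cal T}^0$ is built from $R^0$ and constant diagonal twists, so it satisfies (\ref{RTT}) with $R^0$. We denote by $a(u)$ and $d(u)$ the eigenvalues of its diagonal entries on the ferromagnetic state $\ket{\Uparrow}$.

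Since $S^z=L/2-j$ on states with $j$ particles, the general scalar product is
\begin{multline}
\bra{\Uparrow}C(\mu_1)\cdots C(\mu_M)B(\lambda_M)\cdots B(\lambda_1)\ket{\Uparrow}\\
=S(x|y)\prod_{j=1}^M\rho_{\lambda_j}\rho_{\mu_j}(\alpha_{\lambda_j}\alpha_{\mu_j})^{L+1-2j}\,\frac{\omega_{\lambda_j}}{\omega_{\mu_j}}.
\label{reduce}
\end{multline}
Here $S(x|y)$ is the scalar product for ${\cal T}^0$, with rapidities $x_j=u_{\lambda_j}$ and $y_j=u_{\mu_j}$.

We shall use the functions
\begin{equation}
\begin{gathered}
g(u,v)=\frac{s(\eta)}{s(u-v)},\qquad h(u,v)=\frac{s(u-v+\eta)}{s(\eta)},\qquad \phi(u)=\frac{s'(u)}{s(u)},\\
f=gh,\qquad t(u,v)=\frac{g(u,v)}{h(u,v)}=s(\eta)\big[\phi(u-v)-\phi(u-v+\eta)\big].
\end{gathered}
\end{equation}
A set in an argument means the product over its elements, for instance $h(y,y)=\prod_{j,k}h(y_j,y_k)$. Contours are drawn on the surface $\Sigma$ on which $\phi$ is naturally defined. It is $\mathbb C/i\pi\mathbb Z$, $\mathbb C/\pi\mathbb Z$ or $\mathbb C$ for $s=\sinh u$, $\sin u$ or $u$ respectively.

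\section{The scalar product}\label{SP}

Our starting point is the sum formula of Korepin and Izergin \cite{K82,Iz,KBI,S18}, which is the formula of \cite{Rib} for the weights $R^0$,
\begin{equation}
S(x|y)=\sum a(y_\pI)d(x_\pI)a(x_\pII)d(y_\pII)\,f(y_\pII,y_\pI)f(x_\pI,x_\pII)\,K(x_\pI|y_\pI)K(y_\pII|x_\pII).
\label{sum}
\end{equation}
The sum runs over the partitions $x=x_\pI\sqcup x_\pII$ and $y=y_\pI\sqcup y_\pII$ with $|x_\pI|=|y_\pI|$. The normalized domain wall partition function is
\begin{equation}
K(w|z)=h(w,z)\prod_{i<j}g(w_i,w_j)g(z_j,z_i)\;\det\big[t(w_i,z_j)\big].
\label{izergin}
\end{equation}

We first collect the factors $h$ in (\ref{sum}). We define
\begin{equation}
\begin{gathered}
\hat a(u)=a(u)h(y,u),\qquad \hat d(u)=d(u)h(u,y),\\
W(z,w|z',w')=\frac{h(z,w')\,h(w,z')}{h(z,z')\,h(w,w')},
\end{gathered}
\label{W}
\end{equation}
where $|z|=|w|$ and $|z'|=|w'|$. Splitting $y$ into $y_\pI$ and $y_\pII$, one checks that
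\begin{multline}
h(y_\pII,y_\pI)h(x_\pI,x_\pII)h(x_\pI,y_\pI)h(y_\pII,x_\pII)\\
=\frac{h(y,y_\pI)h(x_\pI,y)h(y,x_\pII)h(y_\pII,y)}{h(y,y)}\;W(y_\pI,x_\pI|x_\pII,y_\pII).
\end{multline}
The factors $g$ combine into products over the full sets $x$ and $y$, times the signs of the two partitions. These are the signs of the Laplace expansion. Expanding both determinants, we obtain
\begin{equation}
S(x|y)=\frac{\prod_{j<k}g(x_j,x_k)g(y_k,y_j)}{h(y,y)}\;Z,
\label{SZ}
\end{equation}
with
\begin{multline}
Z=\sum_{\pi\in S_M}\operatorname{sgn}\pi\sum_{J\subset\{1,\dots,M\}}W(y_\pI,x_\pI|x_\pII,y_\pII)\\
\times\prod_{j\in J}\hat a(y_j)\hat d(x_{\pi j})\,t(x_{\pi j},y_j)\prod_{j\notin J}\hat a(x_{\pi j})\hat d(y_j)\,t(y_j,x_{\pi j}).
\label{Z}
\end{multline}
Here $y_\pI=\{y_j\}_{j\in J}$ and $x_\pI=\{x_{\pi j}\}_{j\in J}$.

Only the factor $W$ prevents (\ref{Z}) from being a determinant. We shall use the fact that a pair $(z_i,w_i)$ drops out of $W$ when $z_i=w_i$, and likewise for a primed pair.

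Let ${\cal D},{\cal D}'\subset\Sigma$ be bounded open sets with piecewise smooth boundaries $\Gamma,\Gamma'$. We require that ${\cal D}$ contains all rapidities, that $\overline{\cal D}\subset{\cal D}'$, and that no two points of $\overline{{\cal D}'}$ differ by $\eta$. Unions of small discs will do whenever no two rapidities differ by $\eta$.

Suppose that $F(z,w)$ is holomorphic near $\overline{{\cal D}'}\times\overline{{\cal D}'}$ and that $F(z,z)=F_0$ is constant. Then for distinct $u,v\in{\cal D}$,
\begin{multline}
t(v,u)F(u,v)=s(\eta)\phi(v-u)F_0\\
+\oint_{\Gamma'}\frac{dw}{2\pi i}\oint_\Gamma\frac{dz}{2\pi i}\,\phi(z-u)\phi(w-v)\,t(w,z)F(z,w).
\label{split}
\end{multline}
Indeed, the only pole inside $\Gamma$ is $z=u$. The remaining integrand has poles at $w=v$ and $w=u$, with residues $t(v,u)F(u,v)$ and $-s(\eta)\phi(v-u)F_0$.

We apply (\ref{split}) in turn to each of the $M$ pairs in (\ref{Z}), taking for $F$ the factor $W$ as a function of that pair. In the first term of (\ref{split}) the pair no longer appears in $W$. For such a pair the alternatives $j\in J$ and $j\notin J$ can be added, and they give the entry $\Omega_{j,\pi j}$ of the matrix
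\begin{equation}
\Omega_{jk}=s(\eta)\,\phi(x_k-y_j)\big[\hat a(y_j)\hat d(x_k)-\hat a(x_k)\hat d(y_j)\big].
\label{Omega}
\end{equation}

Suppose that the second term is taken for $p$ pairs with $j\in J$ and $q$ pairs with $j\notin J$. Call their integration variables $(z_i,w_i)$ and $(z'_i,w'_i)$, and put $n=p+q$. The rapidities of these pairs enter only through the $M\times n$ matrix $U$ and the $n\times M$ matrix $V$ given by
\begin{equation}
\begin{aligned}
U_{j,i}&=\hat a(y_j)\phi(z_i-y_j), & V_{i,k}&=\hat d(x_k)\phi(w_i-x_k), & 1&\le i\le p,\\
U_{j,p+i}&=\hat d(y_j)\phi(w'_i-y_j), & V_{p+i,k}&=\hat a(x_k)\phi(z'_i-x_k), & 1&\le i\le q.
\end{aligned}
\end{equation}
Labelling the pairs introduces a factor $1/(p!\,q!)$. The sum over $\pi$ and over the labelled pairs is then the coefficient of $\epsilon_1\cdots\epsilon_n$ in $\det(\Omega+U\operatorname{diag}(\epsilon)V)$. This coefficient is the bordered determinant
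\begin{equation}
{\cal B}_{p,q}=\det\begin{pmatrix}\Omega&U\\ -V&0\end{pmatrix}.
\label{B}
\end{equation}

Finally, ${\cal B}_{p,q}$ is antisymmetric in the $z_i$ and $W$ is symmetric in them. We may therefore replace $\prod_i t(w_i,z_i)$ by $\det[t(w_i,z_j)]/p!$, and likewise for the primed variables. This gives the exact expansion
\begin{equation}
Z=\det\Omega+\sum_{n=1}^M Z_n,\qquad
Z_n=\sum_{p+q=n}\oint\frac{d^pz\,d^pw\,d^qz'\,d^qw'}{(p!\,q!)^2(2\pi i)^{2n}}\;{\cal B}_{p,q}\,{\cal K}_{p,q},
\label{series}
\end{equation}
where $z_i,z_i'\in\Gamma$, $w_i,w'_i\in\Gamma'$ and
\begin{equation}
{\cal K}_{p,q}=\det_p\big[t(w_i,z_j)\big]\;\det_q\big[t(w'_i,z'_j)\big]\;W(z,w|z',w').
\label{kernel}
\end{equation}

The kernel (\ref{kernel}) does not depend on $M$, on the rapidities or on $a$ and $d$. Unlike the terms of (\ref{sum}), every term of (\ref{series}) is regular at $x_k=y_j$, so norms are included.

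If $W$ is replaced by $1$, then (\ref{Z}) becomes
\[
\det\big[\hat a(y_j)\hat d(x_k)t(x_k,y_j)+\hat a(x_k)\hat d(y_j)t(y_j,x_k)\big],
\]
which is Slavnov's determinant when $y$ solves the Bethe equations. Hence $\sum_nZ_n$, with $W-1$ in place of $W$, is the exact off-shell correction to that determinant.

\section{The domain wall partition functions}\label{DW}

Up to the prefactors in (\ref{izergin}), the kernel (\ref{kernel}) consists of two domain wall partition functions coupled by $W$. The coupling has $4pq$ factors and can be exponentially large in $pq$. In this section we show that the determinants always outweigh it.

From now on $\eta=i\zeta$ with $\zeta>0$, and $\zeta<\pi$ if $s=\sinh$. This covers every real $\Delta$, since the sign of $\Delta$ can be absorbed in (\ref{param}). For $s=\sinh u$ or $s=u$ we fix an interval $I=[-\Lambda,\Lambda]$. For $s=\sin u$ we take the whole circle $I=\mathbb R/\pi\mathbb Z$. The letters $C,c$ denote positive constants that depend only on $s$, $\eta$ and $I$, and may change from line to line.

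Let $I_r$ be the open $r$-neighbourhood of $I$ in $\Sigma$. Fix $\delta_0\in(0,1)$ such that $\overline{I_{2\delta_0}}$ is disjoint from its translate by $\eta$. We take ${\cal D}=I_\delta$ and ${\cal D}'=I_{2\delta}$. The number $\delta<\delta_0/3$ will be chosen at the end, and until then the constants do not depend on it.

Put $e(u)=e^{-u}$, $e^{-iu}$ or $1$ for $s=\sinh u$, $\sin u$ or $u$. Then
\begin{equation}
t(w,z)=s(\eta)\,e(w-z)\Big[\frac1{s(w-z)}-\frac{e(\eta)}{s(w+\eta-z)}\Big].
\end{equation}
By linearity in the rows, ${\cal K}_{p,q}$ is a sum of $2^n$ terms $D_1D_2W$ with coefficients bounded by $C^n$. Here
\begin{equation}
D_1=\det\Big[\frac1{s(\tilde w_i-z_j)}\Big]=\frac{\prod_{i<j}s(\tilde w_i-\tilde w_j)s(z_j-z_i)}{\prod_{i,j}s(\tilde w_i-z_j)}
\label{cauchy}
\end{equation}
is a Cauchy determinant in which each $\tilde w_i$ is either $w_i$ or $w_i+\eta$. The determinant $D_2$ is its analogue in the primed variables. It suffices to bound one such term.

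We interpret its logarithm as an electrostatic energy. Let $\tau$ be the translation by $\eta$. For real signed measures on $\Sigma$ we put
\begin{equation}
E(m,m')=-\iint\log|s(u-v)|\,dm(u)\,dm'(v),\qquad Q(m,m')=E(\tau m,m'),
\end{equation}
and $E(m)=E(m,m)$. Let $m$ have compact support, finite energy and total mass zero. Its potential $\varphi=-\log|s|*m$ satisfies $-\nabla^2\varphi=2\pi m$, and Green's formula gives $E(m)=\frac1{2\pi}\int_\Sigma|\nabla\varphi|^2\ge0$. By the Cauchy-Schwarz inequality,
\begin{equation}
\Big(\int\psi\,dm\Big)^2\le\frac{E(m)}{2\pi}\int_\Sigma|\nabla\psi|^2
\label{dirichlet}
\end{equation}
for every real Lipschitz function $\psi$ of compact support.

Following Onsager \cite{Ons}, we replace a point charge at $u$ by the uniform probability measure $[u]$ on the circle of radius $\delta/4$ around $u$. We define
\begin{equation}
\xi_1=\sum_i[z_i]-\sum_{i:\,\tilde w_i=w_i}[w_i],\qquad
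\chi_1=\sum_{i:\,\tilde w_i\ne w_i}[w_i],\qquad m_1=\xi_1-\chi_1,
\end{equation}
and likewise $\xi_2,\chi_2,m_2$ for the primed variables. All these measures are supported in $I_{3\delta}$.

The charges in (\ref{cauchy}) become the neutral measure $\xi_1-\tau\chi_1$. Opposite charges are at least $\delta$ apart, so smearing does not change their interaction. It can only lower the interaction of equal charges, because $-\log|s|$ is superharmonic. Each of the $2p$ circles has self-energy $\log(4/\delta)$. Moreover, the kernel of $Q$ is harmonic in each variable on $I_{3\delta}$. Therefore
\begin{equation}
\log|D_1|\le p\log\frac4\delta-\frac12E(\xi_1-\tau\chi_1),\qquad \log|W|=Q(m_1,m_2),
\label{smear}
\end{equation}
and similarly for $D_2$.

By bilinearity and translation invariance we have the identity
\begin{multline}
E(\xi-\tau\chi)=\tfrac12E(\xi-\tau\xi)+\tfrac12E(\chi-\tau\chi)\\
+Q(\xi-\chi,\xi-\chi)+Q(\xi,\chi)-Q(\chi,\xi).
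\end{multline}
Inserting it in (\ref{smear}), we obtain
\begin{equation}
\log|D_1D_2W|\le n\log\frac4\delta-\frac12{\cal E}-\frac12{\cal R},
\label{ER}
\end{equation}
where
\begin{align}
{\cal E}&=\frac12\sum_{i=1}^2\big[E(\xi_i-\tau\xi_i)+E(\chi_i-\tau\chi_i)\big],\\
{\cal R}&=Q(m_1,m_1)+Q(m_2,m_2)-2Q(m_1,m_2)+\sum_{i=1}^2\big[Q(\xi_i,\chi_i)-Q(\chi_i,\xi_i)\big].
\end{align}
The four terms of ${\cal E}$ are non-negative. We need two lower bounds for ${\cal E}$.

For the first, let $\psi$ equal $1$ on $I_{5\delta/4}$, vanish outside $I_{7\delta/4}$, and be linear in the distance to $I$ in between. Its gradient has size $2/\delta$ on a set of area at most $C\delta$, so $\int|\nabla\psi|^2\le C/\delta$. Its integral against $\xi_1-\tau\xi_1$ is $p$, and against $\xi_2-\tau\xi_2$ it is $q$. Hence (\ref{dirichlet}) gives
\begin{equation}
\delta\,n^2\le C{\cal E}.
\label{low1}
\end{equation}

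For the second, let $\|m\|$ be the supremum of $\int\psi\,dm$ over smooth functions with $|\psi|\le1$ and $|\nabla\psi|\le1$ on $I_{2\delta_0}$. Multiply such a function by a fixed cutoff that equals $1$ on $I_{\delta_0}$ and is supported in $I_{2\delta_0}$. If $m$ is supported in $I_{\delta_0}$, the integral of the product against $m-\tau m$ is $\int\psi\,dm$. Hence (\ref{dirichlet}) gives
\begin{equation}
\|\xi_i\|^2+\|\chi_i\|^2\le C{\cal E},\qquad i=1,2.
\label{low2}
\end{equation}

We now turn to ${\cal R}$. Project the four measures onto $I$ by the nearest-point map, and let $\bar{\cal R}$ be the value of ${\cal R}$ on the projected measures. On $I$ the form $Q$ is symmetric, and it is non-negative on neutral measures (see appendix A.2). Consequently
\begin{equation}
\bar{\cal R}=Q(\bar m_1-\bar m_2,\bar m_1-\bar m_2)\ge0.
\end{equation}
The projection moves a total variation of at most $2n$ by at most $3\delta$. It therefore changes each of the four measures by at most $6\delta n$ in the norm $\|\cdot\|$. Since the kernel of $Q$ is smooth on $\overline{I_{2\delta_0}}\times\overline{I_{2\delta_0}}$, we have $|Q(m,m')|\le C\|m\|\,\|m'\|$. Using (\ref{low2}) and then (\ref{low1}),
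\begin{equation}
|{\cal R}-\bar{\cal R}|\le C\big(\delta n\sqrt{\cal E}+\delta^2n^2\big)\le C\sqrt\delta\;{\cal E}.
\end{equation}

At this point we fix $\delta$ so small that ${\cal R}\ge-{\cal E}/2$. The right-hand side of (\ref{ER}) is then at most $n\log(4/\delta)-{\cal E}/4$. Using (\ref{low1}) once more, we conclude that everywhere on the contours
\begin{equation}
|{\cal K}_{p,q}|\le C^n e^{-cn^2},\qquad n=p+q.
\label{Kbound}
\end{equation}

\section{Explicit expression}\label{EE}

Let all rapidities lie in $I_{\delta/2}$. They need not be real or separated from one another. Dividing $\hat a$ and $\hat d$ at one rapidity by a common factor divides every term of (\ref{series}) by that factor. We may therefore normalize so that $|\hat a|\le1$ and $|\hat d|\le1$ at all rapidities. Let $\sigma_1\ge\dots\ge\sigma_M$ be the singular values of $\Omega$.

The columns of $U$ and the rows of $V$ have length at most $C\sqrt M$. By unitary changes of basis we can make the last $M-n$ rows of $U$ and the last $M-n$ columns of $V$ vanish. The determinant (\ref{B}) then factorizes into two determinants of order $n$ and a minor of order $M-n$ of the transformed $\Omega$. Hadamard's inequality gives
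\begin{equation}
|{\cal B}_{p,q}|\le(CM)^n\,\sigma_1\cdots\sigma_{M-n}.
\label{Bbound}
\end{equation}
Together with (\ref{Kbound}), this proves our main estimate.

\medskip\noindent
\emph{There are constants $\delta,c,C>0$, depending only on $s,\eta,I$, such that for all $M$, all $a,d$ and all rapidities in $I_{\delta/2}$, the terms of (\ref{series}) satisfy}
\begin{equation}
|Z_n|\le C^ne^{-cn^2}\,M^n\,\sigma_1\cdots\sigma_{M-n}.
\label{main}
\end{equation}

To express this on a single scale we fix any $\kappa>0$, allow the constants to depend on it, and put
\begin{equation}
{\cal N}=\prod_{j=1}^M\max(\sigma_j,\kappa M).
\end{equation}
If $\sigma_M\ge\kappa M$, then ${\cal N}$ is just $|\det\Omega|$, the modulus of the leading term. In all cases $M^n\sigma_1\cdots\sigma_{M-n}\le\kappa^{-n}{\cal N}$. Hence
\begin{equation}
|Z|\le C{\cal N},\qquad \Big|Z-\det\Omega-\sum_{1\le n\le N}Z_n\Big|\le Ce^{-cN^2}{\cal N}.
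\label{tail}
\end{equation}

It remains to replace the integrals with $n\le N$ by finite sums. Suppose that each variable stays within $\delta/4$ of its contour. The integrand is then holomorphic and (\ref{Bbound}) still holds. The entries $t$ and the $4pq$ factors of $W$ are bounded, so the integrand is at most $e^{CN^2}{\cal N}$.

The contours consist of a bounded number of segments and semicircles. On each piece we use the Gauss-Legendre rule with $k$ nodes. Its total weight is bounded. Its error is at most $Ce^{-ck}$ times the supremum of the integrand in the above neighbourhood \cite[Ch.~19]{Tref}. Treating the at most $2N$ variables one after another, we commit a total error of at most $e^{CN^2-ck}{\cal N}$.

We choose $N$ to be a large multiple of $\sqrt{\log(1/\varepsilon)}$, and $k$ a large multiple of $N^2$. The two errors then add up to at most $\varepsilon{\cal N}$. The number of nodes is at most $(N+1)^2(Ck)^{2N}$. Since (\ref{B}) vanishes for $n>M$, the same nodes serve for every $M$. We arrive at the following expression.

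\medskip\noindent
\emph{For every $0<\varepsilon<1/10$ there are coefficients $k_r$ and nodes $X_r=(z,w,z',w')_r$, $r=1,\dots,r_\varepsilon$, independent of $M$, of the rapidities and of $a,d$, such that}
\begin{equation}
\Big|Z-\det\Omega-\sum_{r=1}^{r_\varepsilon}k_r\det\begin{pmatrix}\Omega&U(X_r)\\ -V(X_r)&0\end{pmatrix}\Big|\le\varepsilon\,{\cal N}
\label{final}
\end{equation}
\emph{for all rapidities in $I_{\delta/2}$. Their number satisfies}
\begin{equation}
r_\varepsilon\le\exp\Big(C\sqrt{\log(1/\varepsilon)}\,\log\log(1/\varepsilon)\Big).
\end{equation}

The coefficient $k_r$ is the value of ${\cal K}_{p,q}/[(p!\,q!)^2(2\pi i)^{2n}]$ at $X_r$, times the quadrature weights. The scalar product for arbitrary weights follows from (\ref{reduce}) and (\ref{SZ}). The non-zero determinants have order at most $2M$, so (\ref{final}) is evaluated in $O(r_\varepsilon M^3)$ arithmetic operations and function evaluations. Note that $r_\varepsilon$ grows more slowly than any power of $1/\varepsilon$.

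\section{Finite density}\label{FD}

The scalar product can vanish, so (\ref{final}) cannot always be a bound on the relative error. We now show that it is one in two situations where $M$ may be proportional to $L$.

We take the homogeneous chain, with $2\le M\le L$. After a shift of the rapidities, $a(u)=s(u+\eta/2)^L$ and $d(u)=s(u-\eta/2)^L$, up to constants that cancel in $Z$. Let all rapidities lie in $I$. Then $|\hat a|=|\hat d|$ on $I$, and we normalize to $\hat d=1$ and $\hat a=e^{i\Theta}$. The real function $\Theta$ is the counting function of the set $y$,
\begin{equation}
i\Theta'(u)=-\frac{L\,s(\eta)}{|s(u+\eta/2)|^2}+\sum_{j=1}^M\frac{s(2\eta)}{|s(u-y_j+\eta)|^2}.
\label{Theta}
\end{equation}
It satisfies $cL-CM\le|\Theta'|\le CL$ and $|\Theta''|\le CL$. The matrix (\ref{Omega}) becomes a generalized sine kernel,
\begin{equation}
\Omega_{jk}=s(\eta)\,\phi(x_k-y_j)\big[e^{i\Theta(y_j)}-e^{i\Theta(x_k)}\big].
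\label{sine}
\end{equation}

Let $H$ be the matrix with zero diagonal and entries $H_{jk}=\phi(x_k-y_j)$ for $j\ne k$. If the $y_j$ are at least $\varrho$ apart and $|x_j-y_j|\le\varrho/2$, its operator norm obeys
\begin{equation}
\|H\|\le C/\varrho.
\label{hilbert}
\end{equation}
To see this, first take $x=y$. The off-diagonal matrices $1/(y_k-y_j)$ on the line and $1/\sin(y_k-y_j)$ on the circle have norm at most $\pi/\varrho$ \cite{MV}. The function $\phi(u)$ differs from $1/u$, respectively $e^{-iu}/\sin u$, by a bounded function, which contributes at most $CM\le C/\varrho$. Moving $y_k$ to $x_k$ changes the entries by at most $C\varrho/\operatorname{dist}(y_j,y_k)^2$. The row and column sums of these changes are at most $C/\varrho$, and (\ref{hilbert}) follows.

\subsection*{Dilute states}

Suppose that the $y_j$ are at least $A_0/L$ apart and that $|x_j-y_j|\le\theta/L$. Here $A_0$ is a large constant and $\theta$ a small one. No condition is placed on the phases $e^{i\Theta(y_j)}$, and $x=y$ is allowed.

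We have $M\le CL/A_0$, so $|\Theta'|\ge cL$. Also $|\Theta(x_j)-\Theta(y_j)|\le\pi$. Hence $|\Omega_{jj}|\ge cL$, while by (\ref{hilbert}) the off-diagonal part of $\Omega$ has norm at most $CL/A_0$. For large $A_0$ this gives $\sigma_M\ge cL$, with $c$ independent of $A_0$. Then (\ref{main}) yields
\begin{equation}
\Big|\frac{Z_n}{\det\Omega}\Big|\le\Big(\frac{CM}{L}\Big)^ne^{-cn^2},\qquad
\Big|\frac Z{\det\Omega}-1\Big|\le\frac{CM}L\le\frac12 .
\label{dilute}
\end{equation}

As an example we compute an off-shell norm in the thermodynamic limit. Let $x=y$ and $\Theta(y_{j+1})-\Theta(y_j)=2\pi\ell$, where $\ell$ is fixed and large enough for (\ref{dilute}) to apply. For $s=\sin$ we keep the rapidities in a fixed arc shorter than $\pi$. The twisted Bethe equations hold only if $\ell$ is an integer.

We have $\phi(u-v)=\pm|\Theta'(u)\Theta'(v)|^{1/2}/(\Theta(u)-\Theta(v))+O(1)$, with the sign of $\Theta'$. We remove phases and the factors $|s(\eta)\Theta'(y_j)|^{1/2}$ from the rows and columns of (\ref{sine}). What remains is
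\[
\frac{\sin\pi\ell(j-k)}{\pi\ell(j-k)}+O(1/L).
\]
The error matrix has trace norm $O(\sqrt M)$. The inverse is bounded with or without it, so it changes $\log|\det|$ by $O(\sqrt M)$.

Write $\ell=\ell_0+\ell_1$ with $\ell_0$ an integer and $0\le\ell_1<1$. The symbol of the Toeplitz part equals $(\ell_0+1)/\ell$ on a fraction $\ell_1$ of the circle, and $\ell_0/\ell$ elsewhere. By Szeg\H{o}'s first theorem \cite{GS}, $M^{-1}\log\det$ tends to the mean of the logarithm of the symbol. Therefore
\begin{equation}
\log|Z|=\sum_{j=1}^M\log|s(\eta)\Theta'(y_j)|+M\Big[(1-\ell_1)\log\frac{\ell_0}{\ell}+\ell_1\log\frac{\ell_0+1}{\ell}\Big]+o(M).
\end{equation}
The bracket vanishes on shell and is negative otherwise.

\subsection*{States near a Bethe state}

Now let $y^\circ\subset I$ solve the twisted Bethe equations, so that $e^{i\Theta(y_j)}$ does not depend on $j$ at $y=y^\circ$. We assume that the roots are at least $\kappa_0/L$ apart and that, at $y=y^\circ$,
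\begin{equation}
|\Theta'(y_j)|\ge\kappa_0L,\qquad |\Phi|\ge\kappa_0,\qquad
\Phi=\frac{\det\big[d\,\Theta(y_j)/dy_k\big]}{\prod_j\Theta'(y_j)}.
\label{nondeg}
\end{equation}
The derivative in $\Phi$ includes the dependence of $\Theta$ on $y$. The constants may now depend on $\kappa_0>0$.

These conditions do not require a low density. For instance, when $s=\sinh$ and $\pi/2\le\zeta<\pi$ they hold with a uniform $\kappa_0$ for every solution with distinct roots in $I$. In that case the terms of (\ref{Theta}) do not cancel, so $cL\le|\Theta'|\le CL$, which also gives the spacing. Moreover $\Phi=\det(1-Y)$, where $0\le Y_{jk}\le C/L$ and the row sums of $Y$ are at most $1-c$. Thus $\operatorname{tr}Y^k\le C(1-c)^{k-1}$ and $\log\Phi\ge-C$.

At $x=y=y^\circ$ the matrix (\ref{sine}) is diagonal, with $\sigma_M\ge cL$. The Gaudin-Korepin norm formula \cite{K82} states that $Z/\det\Omega=\Phi$ there.

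Let us move all $x_j$ and $y_j$ independently within $I$, each by at most $\theta/L$. Every phase $\Theta(x_j)$ and $\Theta(y_j)$ changes by $O(\theta)$. The diagonal of $\Omega$ changes by $O(\theta L)$. By (\ref{hilbert}) its off-diagonal part has norm $O(\theta L)$. For small $\theta$ we therefore still have $\sigma_M\ge cL$.

The entries of $U$ and $V$ change by $O(\theta)$. Hence the entries of $V\Omega^{-1}U$ are bounded and change by $O(\theta)$. By Hadamard's inequality, ${\cal B}_{p,q}/\det\Omega=\det(V\Omega^{-1}U)$ changes by at most $\theta\,C^nn^{n/2+1}$. This is summable against (\ref{Kbound}), and we obtain
\begin{equation}
\Big|\frac Z{\det\Omega}-\Phi\Big|\le C\theta
\label{near}
\end{equation}
uniformly in $M$ and $L$, although all $M$ Bethe equations may be violated.

\medskip
In both situations we can choose $\kappa$ so that ${\cal N}=|\det\Omega|$. For small $\theta$, (\ref{dilute}) and (\ref{near}) then give ${\cal N}\le C|Z|$. \emph{For these states, (\ref{final}) gives the scalar product with relative error $C\varepsilon$ in $O(r_\varepsilon M^3)$ operations.}

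\section{Conclusion}\label{concl}

We have written the general scalar product of the arbitrary six-vertex model as one determinant plus a series of corrections. An energy estimate for two coupled domain wall partition functions shows that these corrections decay like $e^{-cn^2}$, uniformly in the number of particles. At any given accuracy, the $\binom{2M}{M}$ terms of the sum formula are thus replaced by a number of determinants that does not depend on $M$.

The identity (\ref{series}) holds for any anisotropy and generic complex rapidities. The estimates were proved for real anisotropy and rapidities near a bounded real interval, so they do not cover string solutions. Outside the situations of section \ref{FD}, the error is controlled relative to ${\cal N}$ and not to $|Z|$. We have not tried to optimize the constants.

\section*{Appendix A: the weights and the form $Q$}
\addcontentsline{toc}{section}{Appendix A}
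\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection*{A.1 Parametrization of the weights}

For completeness we derive (\ref{param}). Fix a generic $\gamma$. Unprimed, primed and doubly primed weights have arguments $(\lambda,\mu)$, $(\lambda,\gamma)$ and $(\mu,\gamma)$.

One component of (\ref{YBE}) reads $c_+c_-'c_+''=c_-c_+'c_-''$. Thus $c_+/c_-=\omega_\lambda^2/\omega_\mu^2$ with $\omega_\lambda^2=c'_+/c'_-$. A diagonal conjugation and a rescaling, both of which preserve (\ref{YBE}), make $c_\pm=1$. The remaining components are then
\begin{equation}
b_\mp=b'_\mp a''_\pm-a'_\pm b''_\mp,\qquad
a_\pm a''_\pm=a'_\pm+b_\mp b''_\pm,\qquad
a_\pm b'_\pm=b''_\pm+b_\pm a'_\pm .
\label{six}
\end{equation}
Eliminating the unprimed weights, we find
\begin{equation}
\frac{a'_+a'_-+b'_+b'_--1}{a'_\pm b'_\pm}=\frac{a''_+a''_-+b''_+b''_--1}{a''_\pm b''_\pm}.
\end{equation}
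These two ratios are therefore non-zero constants, which we write as $2\Delta\beta^{\mp1}$. Changing the signs of both $\Delta$ and $\beta$ if necessary, we may assume that $\Delta\neq-1$, and that $\Delta>0$ if it is real.

It follows that $a'_\pm=\alpha_\lambda^{\pm1}a_0$ and $b'_\pm=(\beta/\alpha_\lambda)^{\pm1}b_0$, where $\alpha_\lambda^2=a'_+/a'_-$ and $a_0^2+b_0^2-2\Delta a_0b_0=1$. This conic is parametrized by
\[
a_0=\frac{s(u_\lambda+\eta)}{s(\eta)},\qquad b_0=\frac{s(u_\lambda)}{s(\eta)},\qquad s'(\eta)=\Delta .
\]
For $\Delta=1$ it consists of two lines, which are exchanged by $\alpha_\lambda\to-\alpha_\lambda$. The first two relations in (\ref{six}) and the addition formulae now give
\begin{equation}
b_\pm=\Big(\frac{\beta}{\alpha_\lambda\alpha_\mu}\Big)^{\pm1}\frac{s(u_\lambda-u_\mu)}{s(\eta)},\qquad
a_\pm=\Big(\frac{\alpha_\lambda}{\alpha_\mu}\Big)^{\pm1}\frac{s(u_\lambda-u_\mu+\eta)}{s(\eta)}.
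\end{equation}
Absorbing $\sqrt\beta$ in $\alpha$, we obtain (\ref{param}).

\subsection*{A.2 Positivity of $Q$ on the real axis}

For real $u$ the kernel $-\log|s(u+i\zeta)|$ is even, so $Q$ is symmetric on $I$. In the three cases we have
\begin{align}
-\log|u+i\zeta|&=-\log\zeta+\int_0^\infty e^{-\zeta k}(\cos ku-1)\,\frac{dk}k,\\
-\log|\sin(u+i\zeta)|&=\log2-\zeta+\sum_{k\ge1}\frac{e^{-2k\zeta}}k\cos2ku,\\
-\log|\sinh(u+i\zeta)|&=-\log\sin\zeta-\frac12\sum_{k\in\mathbb Z}\log\Big(1+\frac{u^2}{(\zeta+\pi k)^2}\Big).
\end{align}
Constants do not contribute to $Q(m,m)$ when $m$ is neutral. Each cosine contributes a term $|\int e^{iku}dm(u)|^2$ with a positive weight, which settles the first two cases. Up to constants, the third kernel is a sum of kernels of the first type. Hence $Q(m,m)\ge0$ in all cases.

\end{document}
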